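\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Limits of Completely Positive Reformulation of\\ Quadratically Constrained Quadratic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Burer (Math.\ Program.\ 120:479--495, 2009) proved that quadratic programs with linear, binary and complementarity constraints can be reformulated exactly as linear problems over the completely positive cone. It has been an open question whether the same cone can handle general quadratic constraints. We show that it cannot, and that Burer's class is maximal: for a compact set $S$, quadratic optimization over $S\times[0,1]^2$ has such a reformulation iff $S$ is a finite union of polytopes. The reformulation must be valid for every objective, but it may use any number of auxiliary completely positive, copositive and semidefinite matrix variables of any size. We also prove that two known non-intersection conditions for exact semidefinite relaxation are necessary for any reformulation of this kind in dimension at least three. One concerns the trust region subproblem with linear constraints, and the other concerns generic quadratic constraints.
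\end{abstract}

\section{Introduction}

Burer \cite{Burer09} showed that a nonconvex quadratic program with linear, binary and complementarity constraints is equivalent to a linear problem over the completely positive cone
\[
\CP^N=\co\{bb^T: b\in\R^N_+\}.
\]
Whether a general quadratically constrained quadratic program (QCQP) has a reformulation over this cone is posed as an open question in D\"ur's survey \cite{Dur}. Kim, Kojima and Toh \cite{KKT} and Arima, Kim and Kojima \cite{AKK} developed a geometric framework for such reformulations. The latter paper obtains exact semidefinite programming (SDP) relaxations for non-intersecting quadratic constraints, and ends with an example showing that this result does not carry over directly to the completely positive cone. We study how far the completely positive cone can reach when auxiliary variables are allowed without restriction.

Let $S\subseteq\R^n$ be nonempty and compact, and write $\hat x=(1,x)$, with coordinates numbered from $0$. For a cone $\J$ in the space $\Sym^{n+1}$ of symmetric matrices and $Q\in\Sym^{n+1}$, let
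\[
\zeta_p(\J,Q)=\inf\{\ip{Q}{X}: X\in\J,\ X_{00}=1\}.
\]
With $\K(S)=\{\lambda\hat x\hat x^T:\lambda\ge0,\ x\in S\}$, the number $\zeta_p(\K(S),Q)$ is the minimum of the quadratic function $\hat x^TQ\hat x$ over $S$.

We call a convex cone \emph{representable} if it has the form $\pi(\D\cap L)$, where $\pi$ is a linear map, $L$ is a linear subspace, and $\D$ is a finite product of completely positive cones $\CP^N$ and copositive cones $(\CP^N)^*$ of arbitrary orders. Since $\Sym^N_+=(I,-I)\,\CP^{2N}(I,-I)^T$, semidefinite factors are implicitly allowed. Our subject is the following condition on $S$.

\medskip\noindent
{\bf (R)} There is a representable cone $\J$ such that $\zeta_p(\J,Q)=\zeta_p(\K(S),Q)$ for every $Q\in\Sym^{n+1}$.
\medskip

If (R) fails, then $S$ has no exact completely positive, copositive, doubly nonnegative or SDP relaxation of any size whose constraints are independent of the objective. The main result is a converse of Burer's theorem.

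\begin{theorem}\label{thm:converse}
For a nonempty compact set $S\subseteq\R^n$, the following are equivalent.
\begin{description}
\item{(i)} $S$ is a finite union of polytopes.
\item{(ii)} $S\times[0,1]^m$ satisfies (R) for every $m\ge0$.
\item{(iii)} $S\times[0,1]^2$ satisfies (R).
\end{description}
\end{theorem}

Finite unions of polytopes are exactly the projections of the bounded feasible regions in Burer's class. Hence no larger class of compact regions has exact reformulations and is closed under adding two bounded variables. The square cannot be replaced by an interval (Remark~\ref{rem:sharp}).

The other two results concern individual regions. The first treats the trust region subproblem with linear constraints.

\begin{theorem}\label{thm:cuts}
Let $n\ge3$, let $E\subseteq\R^n$ be a solid ellipsoid, and let $P=\{x:a_k(x)\ge0\ (1\le k\le m)\}$ with affine functions $a_k$. Assume that $S=E\cap P$ has an interior point and that deleting any one of the linear constraints changes $S$. Then $S$ satisfies (R) iff either $P\subseteq E$ or
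\begin{equation}\label{eq:round}
\{x\in E:a_k(x)=0\}\subseteq S\qquad(1\le k\le m).
\end{equation}
\end{theorem}

For instance, $\{x\in\R^3:x\ge0,\ \|x\|\le1\}$ does not satisfy (R). Thus a single convex quadratic constraint on three nonnegative variables is already out of reach.

Next let $q_k(x)=\hat x^TB_k\hat x$ and $S=\{x:q_k(x)\le0\ (1\le k\le m)\}$. The standard SDP relaxation uses the cone $\J_-=\{X\in\Sym^{n+1}_+:\ip{B_k}{X}\le0\ (1\le k\le m)\}$. By \cite[Theorem 4.1]{AKK}, this cone is generated by its rank-one elements if
\begin{equation}\label{eq:AKK}
\{X\in\Sym^{n+1}_+:\ip{B_k}{X}=0\}\subseteq\J_-\qquad(1\le k\le m).
\end{equation}
We impose two conditions, which hold for all $(B_1,\dots,B_m)$ outside a proper algebraic subset.

\medskip\noindent
{\bf (G1)} At every point of $S$, the gradients of the active constraints are linearly independent.

\smallskip\noindent
{\bf (G2)} If $k\ne l$ and $\xi\ne0$ is a complex vector with $\xi^TB_k\xi=\xi^TB_l\xi=0$, then $B_k\xi$ and $B_l\xi$ are linearly independent.

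\begin{theorem}\label{thm:generic}
Let $n\ge3$. Assume that $S=\{x:q_k(x)\le0\ (1\le k\le m)\}$ is nonempty and compact and that (G1) and (G2) hold. The following are equivalent.
\begin{description}
\item{(i)} $S$ satisfies (R).
\item{(ii)} No two constraints are active at the same point of $S$.
\item{(iii)} $\J_-=\co\K(S)$, and \eqref{eq:AKK} holds after redundant constraints are deleted.
\end{description}
\end{theorem}

So for generic data, either the standard SDP relaxation is exact for the reason given in \cite{AKK}, or no representable cone is exact. The three theorems are proved in Section~\ref{sec:main}.

\subsection{Contribution of the paper and related literature}

The first contribution is the negative answer to the question in \cite{Dur}, in the sharp form of Theorem~\ref{thm:converse}. Known reformulations of general QCQPs change the cone. They replace $\R^N_+$ by a nonpolyhedral cone \cite{BMP,BD}, or matrices by tensors of higher order \cite{PVZ}. Our results show that some change of this kind is unavoidable.

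The second contribution is the necessity of the non-intersection conditions. Burer and Yang \cite{BY} gave an exact SDP relaxation for a ball with non-intersecting linear constraints, extending \cite{BA13,SZ}. For intersecting constraints that particular relaxation can have a gap \cite{BA13}, and stronger relaxations for this and related problems continue to be developed \cite{Burer24,BA26,EB}. Theorem~\ref{thm:cuts} shows that no SDP relaxation closes the gap for all objectives when $n\ge3$, unless the ball is redundant. The necessary conditions of Argue, K{\i}l{\i}n\c{c}-Karzan and Wang \cite{AKW} concern the cone $\J_-$ itself and do not allow auxiliary variables. The sufficiency parts of our three theorems are essentially known \cite{AKK,Burer09,BY,YAB}; the necessity parts are new.

Our method builds on the study of SDP representability. Scheiderer \cite{Sch18} showed that an SDP representation forces all nonnegative linear functions to be sums of squares from one finite-dimensional space, and he obtained contradictions by rescaling near a point. Fawzi \cite{Fawzi} formulated the criterion with semialgebraic functions. Bodirsky, Kummer and Thom \cite{BKT} used squares with fractional exponents to show that $(\CP^5)^*$ has no SDP representation. It follows that Scheiderer's condition fails for some representable cones, so it cannot be used to refute (R). We prove that it survives in a weaker form, on the piece of $S$ where the function attains its minimum (Theorem~\ref{thm:sos}). We then construct test functions whose minimizers can be placed in a prescribed piece. Their analysis uses a degenerating family of curves, an idea that appears for sums of squares on curves of genus one in \cite{Sch11}.

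\subsection{Outline of the paper}

Section~\ref{sec:R} gives basic properties of Condition (R) and the necessary condition just mentioned. Section~\ref{sec:local} shows that two local shapes are incompatible with (R). Section~\ref{sec:main} locates these shapes in the regions of Theorems~\ref{thm:converse}--\ref{thm:generic}. Section~\ref{sec:end} discusses the scope of the results.

\subsection{Remarks on notation and symbols}

We write $\co$ for the convex hull and $\J^*$ for the dual cone. A \emph{quadratic function} is a polynomial of degree at most two. A \emph{Nash} function or manifold is one that is analytic and semialgebraic. A \emph{sum of squares from} a family of real functions is a finite sum of squares of real linear combinations of them. An \emph{affine section} of a set is a nonempty intersection with an affine subspace. We use basic semialgebraic geometry as in \cite{BCR}: the Tarski--Seidenberg theorem, semialgebraic choice, Nash stratification and dimension theory.

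\section{On Condition (R)}\label{sec:R}

\subsection{Basic properties of representable cones}

Polyhedral cones are representable, since $\CP^1=\R_+$. Representability is clearly preserved by linear images and preimages and by finite products, intersections and sums. It is also preserved by duality; related regularizations of copositive programs appear in \cite{KT}.

\begin{lemma}\label{lem:dual}
The dual of a representable cone is representable.
\end{lemma}

\begin{proof}
It suffices to treat $\D\cap L$. Let $\F$ be the smallest face of $\D$ containing $\D\cap L$. Then $L$ meets the relative interior of $\F$, so $(\D\cap L)^*=\F^*+L^\perp$ by \cite[Corollary 16.4.2]{Rock}. A face of a product is a product of faces. Hence we may assume that $\F$ is a face of $\CP^N$ or of $(\CP^N)^*$, and we must represent $\F^*$.

If a quadratic form is nonnegative on a polyhedral cone, its zeros in that cone form a finite union of polyhedral cones. Indeed, if it vanishes at a relative interior point of a face, it is positive semidefinite on the span of that face, and its zeros in the span form a subspace.

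Let $\F$ be a face of $\CP^N$. It is reached from $\CP^N$ by passing to an exposed face finitely many times. By the preceding observation, $\F=\co\{bb^T:b\in\bigcup_kV_k\R_+^{N_k}\}$ for finitely many matrices $V_k$. Then $\F^*$ consists of the matrices $A$ for which every $V_k^TAV_k$ is copositive, and it is representable.

Let $\F$ be a face of $(\CP^N)^*$, with relative interior point $\bar A$. The set $Z$ of zeros of the form $\bar A$ in the standard simplex is a finite union of polytopes, and every form in the span of $\F$ vanishes on $Z$. Triangulate the simplex with $Z$ as a subcomplex, and subdivide barycentrically. Then $Z$ meets each simplex $\tau$ of the triangulation in a face, possibly empty. Let the columns of $U_\tau$ be the vertices of $\tau$ in $Z$, and those of $V_\tau$ the other vertices. For $A$ in the span of $\F$ we have $U_\tau^TAU_\tau=O$, so
\[
\F=\{A\in\operatorname{span}\F:\ U_\tau^TAV_\tau\ge0\text{ entrywise and }V_\tau^TAV_\tau\text{ is copositive, for all }\tau\}.
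\]
Each $V_\tau^T\bar AV_\tau$ is strictly copositive, so all nonpolyhedral constraints hold strictly at $\bar A$. By \cite[Corollaries 16.3.2 and 16.4.2]{Rock}, $\F^*$ is the sum of a polyhedral cone and of linear images of completely positive cones.
\end{proof}

\begin{lemma}\label{lem:basic}\mbox{}
\begin{description}
\item{(i)} $S$ satisfies (R) iff $\co\K(S)$ is representable, and iff $\K(S)^*$ is representable.
\item{(ii)} Polytopes satisfy (R). Condition (R) is preserved by affine images and finite unions.
\item{(iii)} If $S$ satisfies (R) and a quadratic function $f\ge0$ on $S$ has a zero in $S$, then $\{x\in S:f(x)=0\}$ satisfies (R). In particular, so does every affine section of $S$.
\end{description}
\end{lemma}

\begin{proof}
(i) The cone $\co\K(S)$ is closed, so the last two conditions are equivalent by Lemma~\ref{lem:dual}. They imply (R). Conversely, let $\J$ be as in (R). By the separation theorem, the closure of $\{X\in\J:X_{00}=1\}$ is the compact set $\co\{\hat x\hat x^T:x\in S\}$. In particular, $O$ is the only element of $\J$ with $X_{00}=0$. Hence $\co\K(S)$ is the closure, that is, the second dual, of $\{X\in\J:X_{00}\ge0\}$. Apply Lemma~\ref{lem:dual} twice.

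(ii) If $S$ has vertices $v_1,\dots,v_N$ and $V=(\hat v_1,\dots,\hat v_N)$, then $\co\K(S)=V\,\CP^NV^T$. Affine images and unions of sets correspond to linear images and sums of the cones.

(iii) If $f(x)=\hat x^TQ\hat x$, the cone belonging to the zero set is $\{X\in\co\K(S):\ip QX=0\}$. For an affine section, let $f$ be the squared distance to the subspace.
\end{proof}

\subsection{A necessary condition for (R)}

\begin{theorem}\label{thm:sos}
Assume that $S$ satisfies (R). Then $S$ is semialgebraic, and there are a partition of $S$ into finitely many semialgebraic \emph{pieces} and a finite-dimensional space $W$ of semialgebraic functions on $S$ with the following property. If a quadratic function $f$ attains its minimum over $S$ at a point of the piece $U$, then $f-\min_Sf$ coincides on $U$ with a sum of squares from $W$.
\end{theorem}

The proof needs a compactness lemma, which is used again in Section~\ref{sec:local}.

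\begin{lemma}\label{lem:limit}
Let $f_\eps,g_{1,\eps},\dots,g_{k,\eps}$ be real functions on a set $\Omega_\eps\subseteq\Omega$, where each point of $\Omega$ belongs to $\Omega_\eps$ for all small $\eps>0$. Assume that they converge pointwise to $f,g_1,\dots,g_k$ as $\eps\to0$, and that $g_1,\dots,g_k$ are linearly independent. If every $f_\eps$ is a sum of squares from $g_{1,\eps},\dots,g_{k,\eps}$, then $f$ is a sum of squares from $g_1,\dots,g_k$.
\end{lemma}

\begin{proof}
Write $f_\eps=\sum_{i,j}(A_\eps)_{ij}g_{i,\eps}g_{j,\eps}$ with $A_\eps\in\Sym^k_+$. Choose points $\xi_1,\dots,\xi_k$ for which $T=(g_i(\xi_j))$ is invertible, and put $T_\eps=(g_{i,\eps}(\xi_j))$. The positive semidefinite matrices $T_\eps^TA_\eps T_\eps$ have the bounded diagonal entries $f_\eps(\xi_j)$. Since $T_\eps\to T$, the matrices $A_\eps$ are bounded as $\eps\to0$. Any accumulation point gives the required representation.
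\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
Write $\co\K(S)=\pi(\D\cap L)$. This cone is semialgebraic, and it contains $\hat x\hat x^T$ iff $x\in S$. Hence $S$ is semialgebraic. By semialgebraic choice and Carath\'eodory's theorem, there is a semialgebraic map $Y:S\to\D\cap L$ with $\pi(Y(x))=\hat x\hat x^T$, together with a factorization $\sum_jb_j(x)b_j(x)^T$ of each completely positive block by finitely many semialgebraic vectors $b_j(x)\ge0$.

Partition $S$ so that the following data are constant on each piece:
\begin{itemize}
\item the support of every $b_j(x)$;
\item for every copositive block $A(x)$ of $Y(x)$, the family of index sets $I$ for which the principal submatrix $A_I(x)$ is positive semidefinite.
\end{itemize}
Let $W$ be spanned by the entries of the $b_j(x)$ and of the matrices $A_I(x)^{1/2}$. The latter are taken to be $O$ where $A_I(x)$ is not positive semidefinite.

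Let $f(x)=\hat x^TQ\hat x$ be nonnegative on $S$ with $f(x_0)=0$ and $x_0\in U$. Suppose that $f$ is not a sum of squares from $W$ on $U$. By Lemma~\ref{lem:limit}, these sums of squares form a closed convex cone. Together with $f$, they span a finite-dimensional space of functions on $U$, whose dual is spanned by point evaluations. Separation therefore gives a functional $\Lambda(g)=\sum_ic_ig(x_i)$, with finitely many $x_i\in U$ and $c_i\in\R$, such that
\[
\Lambda(f)<0,\qquad \Lambda(g^2)\ge0\quad(g\in W).
\]
Apply $\Lambda$ entrywise and put $Y_\delta=Y(x_0)+\delta\Lambda(Y)\in L$. We claim that $Y_\delta\in\D$ for small $\delta>0$. This gives a contradiction, because $\ip{Q}{\pi(Y_\delta)}=\delta\Lambda(f)<0$ while $Q\in\K(S)^*$.

\emph{Completely positive blocks.} The matrix $\Lambda(b_jb_j^T)$ is positive semidefinite, and its rows outside the support of $b=b_j(x_0)$ vanish. So it equals $\sum_{i=1}^Nv_iv_i^T$, with each $v_i$ supported in the support of $b$. Then
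\[
bb^T+\delta\Lambda(b_jb_j^T)=\frac1{2N}\sum_{i=1}^N\sum_{\pm}\big(b\pm\sqrt{N\delta}\,v_i\big)\big(b\pm\sqrt{N\delta}\,v_i\big)^T,
\]
and all vectors on the right are nonnegative for small $\delta$.

\emph{Copositive blocks.} Suppose that $C=A(x_0)+\delta\Lambda(A)$ is not copositive. Let $v$ minimize $v^TCv$ over nonnegative unit vectors, and let $I$ be its support. A local minimizer of a Rayleigh quotient is a global one, so
\[
0>\lambda_{\min}(C_I)=v^TCv\ge-\delta\|\Lambda(A)\|,
\]
where $\|\cdot\|$ is the spectral norm. Hence $\lambda_{\min}(A_I(x_0))\ge-2\delta\|\Lambda(A)\|$. There are finitely many index sets, so for small $\delta$ this forces $A_I(x_0)$ to be positive semidefinite. Then $A_I(x)$ is positive semidefinite throughout $U$, and $\xi^T\Lambda(A_I)\xi=\Lambda(\|A_I^{1/2}\xi\|^2)\ge0$ for every $\xi$. Thus $C_I$ is positive semidefinite, a contradiction.
\end{proof}

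\section{Two local obstructions}\label{sec:local}

In this section $S$ is compact, and we use affine coordinates $(t,w,y,z)\in\R\times\R\times\R\times\R^{n-3}$. Let $\bowtie$ be one of the relations $=$, $\le$, $\ge$. We assume that, near the origin, $S$ coincides with
\begin{equation}\label{eq:normal}
\{(t,w,y,z):\ (t,y)\in D,\ \ w\bowtie\phi(t,y),\ \ z=\psi(t)\},
\end{equation}
where $\phi$ and $\psi$ are Nash near the origin, $\phi(t,0)=t^2+O(t^3)$ and $\psi(t)=O(t^2)$. We consider two cases.

\medskip\noindent
{\bf (C) Curved corner.} For some $r>0$, we have $\{0<t<r,\ 0<y<t^3\}\subseteq D\subseteq\R^2_+$. If $\bowtie$ is $\ge$, then $S$ meets the $t$-axis only at the origin.

\smallskip\noindent
{\bf (T) Twisted edge.} Here $n=3$, the relation $\bowtie$ is $=$, and $D=\{y\ge\chi(t)\}$ with a Nash function $\chi(t)=-t^3+O(t^4)$.

\begin{theorem}\label{thm:local}
In both cases (C) and (T), $S$ does not satisfy (R).
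\end{theorem}

\begin{example}
The product $\{(t,t^2,y):0\le t,y\le1\}$ of a parabolic arc and an interval has a curved corner. The set $\{(t,t^2,y):|t|\le1,\ -t^3\le y\le1\}$ has a twisted edge.
\end{example}

\subsection{A family of test polynomials}

Put $\kappa=1$ in case (C) and $\kappa=2$ in case (T). For $0<\theta\le1$, let $\nu=300/\theta^2$ and
\begin{align*}
p(u)&=(u-2)^2(4u^2-1),\qquad h_\theta(u)=(u-1)(u^\kappa+\theta),\\
G_\theta(u,v)&=p(u)+\nu\,(v-h_\theta(u))^2.
\end{align*}
The curve $v=h_\theta(u)$ passes just below the origin, where $p$ is negative. It reaches the origin in the limit $\theta\to0$.

\begin{lemma}\label{lem:test}
For every finite set $\mathcal E\subset\mathbb Q^2$ there is a $\theta\in(0,1]$ such that $G_\theta$ is not a sum of squares from the functions $u^\beta v^\alpha$, $(\beta,\alpha)\in\mathcal E$, on $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Suppose that $G_\theta$ is such a sum for every $\theta$. Its exponents lie in $2\Delta$, where
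\[
\Delta=\{(\beta,\alpha)\in\R^2_+:\ \beta+(\kappa+1)\alpha\le\kappa+1\}.
\]
Take a vertex of the convex hull of the exponents that occur in the squared functions. Twice this vertex has a positive coefficient in the sum, as in \cite{Reznick}. Hence only exponents in $\Delta$ occur.

Now substitute $v=h_\theta(u)$ for $u>1$. The only monomial with exponent in $\Delta$ and $\alpha\ge1$ is $v$, which becomes a polynomial in $u$ of degree at most $3$. So $p$ is a sum of squares on $(1,\infty)$ from the functions $u^\beta h_\theta(u)^\alpha$, where $(\beta,\alpha)$ ranges over
\[
\mathcal E'=\{(\beta,\alpha)\in\mathcal E\cap\Delta:\alpha<1\}\cup\{(0,0),(1,0),(2,0),(3,0)\}.
\]
As $\theta\to0$, these functions converge to
\begin{equation}\label{eq:limitfunctions}
u^{\beta+\kappa\alpha}(u-1)^\alpha,\qquad(\beta,\alpha)\in\mathcal E'.
\end{equation}
The limits are linearly independent. Indeed, a nontrivial combination has the form $\sum_\alpha(u-1)^\alpha c_\alpha(u)$, with the $c_\alpha$ analytic at $u=1$ and not all zero. Its nonzero terms vanish at $u=1$ to different orders, because the $\alpha$ are distinct numbers in $[0,1)$.

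By Lemma~\ref{lem:limit}, $p=\sum_jg_j^2$ on $(1,\infty)$, where the $g_j$ are real combinations of the functions \eqref{eq:limitfunctions}. Continue this identity analytically to the upper half-plane and let $u\to0$. Every function in \eqref{eq:limitfunctions} other than the constant $1$ tends to $0$. So each $g_j$ tends to a real number, and $p(0)\ge0$. But $p(0)=-4$.
\end{proof}

We next express $G_\theta$ through a quadratic function of three variables $(u,\omega,\eta)$. Define a model set $S_0$, a function $v$ and an affine function $\ell$ by
\[
\begin{array}{llll}
\text{(C):}& S_0=\{u\ge0,\ \eta\ge0,\ \omega\bowtie u^2\},& v=\eta,& \ell=\eta-\omega+(1-\theta)u+\theta;\\[2pt]
\text{(T):}& S_0=\{\eta\ge-u^3,\ \omega=u^2\},& v=\eta+u^3,& \ell=\eta+\omega-\theta u+\theta.
\end{array}
\]
Let $\mu=\nu$ if $\bowtie$ is $\ge$, and $\mu=-\nu$ otherwise. Put
\[
F(u,\omega,\eta)=4(\omega-2u)^2-(u-2)^2+\nu\ell^2+\mu(\omega-u^2).
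\]
When $\omega=u^2$, we have $\ell=v-h_\theta(u)$ and $F=G_\theta(u,v)$.

\begin{lemma}\label{lem:model}
$F$ is nonnegative on $S_0$. Its only zero in $S_0$ is the point with $u=2$, $\omega=4$ and $v=h_\theta(2)>0$. At this point $\partial F/\partial\omega=\mu\ne0$.
\end{lemma}

\begin{proof}
The value and the derivative at the stated point are immediate.

Consider case (T), where $F=G_\theta(u,v)$ and $v\ge0$. If $|u|\le1/2$, then $v-h_\theta(u)\ge\theta/2$, so $F\ge75-25/4>0$. If $|u|>1/2$, then $p(u)\ge0$, with equality only for $u=2$.

Consider case (C), and put $d=\omega-u^2$. On $S_0$ we have $\mu d=\nu|d|$ and $\ell=v-h_\theta(u)-d$. If $0\le u\le3/4$, then $-h_\theta(u)\ge\theta/4$, so $|d|\ge\theta/8$ or $\ell\ge\theta/8$. In either case $\nu\ell^2+\nu|d|>4\ge(u-2)^2$, and $F>0$. If $u>3/4$, put $a=u|u-2|$, so that $a\ge\frac35(u-2)^2$. When $|d|>a/3$, we get $\nu|d|>(u-2)^2$ and $F>0$. When $|d|\le a/3$, we get $|\omega-2u|\ge2a/3$ and
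\[
F\ge\Big(\frac{16}9u^2-1\Big)(u-2)^2+\nu\ell^2+\nu|d|.
\]
The right side is nonnegative, and it vanishes only if $u=2$ and $\ell=d=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Suppose that $S$ satisfies (R), and take the pieces and the space $W$ from Theorem~\ref{thm:sos}. Put $s=y$ in case (C) and $s=y-\chi(t)$ in case (T). Let $\sigma(t,s)$ be the point $(t,\phi(t,y),y,\psi(t))$. For small $r>0$, the map $\sigma$ takes values in $S$ on
\[
\Omega=\{0<t<r,\ 0<s<t^3\}\ \text{ in case (C)},\qquad
\Omega=\{|t|<r,\ 0<s<r\}\ \text{ in case (T)}.
\]

\emph{Step 1: expansion of $W$ on one piece.}
A semialgebraic function of two variables satisfies a square-free polynomial equation and is continuous off an algebraic curve. Hence there is a nonzero polynomial $\Pi(t,s)$ with the following properties on each connected open subset of $\Omega\setminus\{\Pi=0\}$. The map $\sigma$ takes values in a single piece. For each $g$ in a fixed basis of $W$, the function $g\circ\sigma$ is a continuous root of a polynomial over $\R[t,s]$ whose leading coefficient and discriminant divide $\Pi$.

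We use the Abhyankar--Jung theorem \cite{PR}: if a monic polynomial has coefficients analytic near the origin and its discriminant is a monomial times a unit, then its roots are convergent power series after the variables occurring in that monomial are replaced by their $q$th roots, for some integer $q\ge1$. To reach the monic case, we multiply $g\circ\sigma$ by the leading coefficient.

In case (C), choose an integer $M\ge3$ so large that $\Pi(t,t^M\rho)$ is a monomial in $(t,\rho)$ times a polynomial that is nonzero at the origin. Shrink $\Omega$ to $\{0<t<r,\ 0<s<rt^M\}$ with $r$ small. Then $\sigma(\Omega)$ lies in one piece $U$. For every $g\in W$, the function $g\circ\sigma$ is a Laurent monomial in $(t,s)$ times a convergent power series in $t^{1/q}$ and $(s/t^M)^{1/q}$. Put $K=M+1$.

In case (T), $\Pi$ is a power of $s$ times a unit near $(t_0,0)$, for all but finitely many $t_0$. Fix such a $t_0$ close to $0$. For $(t,s)$ near $(t_0,0)$ with $s>0$, the map $\sigma$ takes values in one piece $U$, and every $g\circ\sigma$ is an integer power of $s$ times a convergent power series in $t-t_0$ and $s^{1/q}$. We may assume that $t_0=0$. Indeed, the functions $1,t,w,y$ have independent $3$-jets along the curve $s=0$ at the origin. So an affine change of coordinates close to the identity, with $t$ replaced by $t-t_0$, restores the form (T) at $\sigma(t_0,0)$. It multiplies $s$ by a positive analytic function, which preserves the form of the expansions. Shrink $\Omega$ accordingly and put $K=3$.

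In both cases, give the monomial $t^\beta s^\alpha$ the weight $\beta+K\alpha$. The variables of our power series have positive weight. So each nonzero $g\circ\sigma$ has a lowest weight $e$, and
\[
\eps^{-e}\,g\big(\sigma(\eps u,\eps^Kv)\big)
\]
converges on $(0,\infty)^2$, as $\eps\to0$, to a nonzero finite combination of monomials $u^\beta v^\alpha$ of weight $e$. Note that $(\eps u,\eps^Kv)\in\Omega$ for small $\eps$. Choose a basis of $\{g\circ\sigma|_\Omega:g\in W\}$ adapted to the filtration by lowest weight. The limits of its members are then linearly independent. Let $\mathcal E$ be the finite set of exponents occurring in them, and fix $\theta$ as in Lemma~\ref{lem:test}.

\emph{Step 2: quadratic functions with minimizers in $U$.}
Define
\[
f_\eps(t,w,y,z)=F\Big(\frac t\eps,\frac w{\eps^2},\frac y{\eps^K}\Big)+\frac{\|z\|^2}{\eps^3}.
\]
Since $K\ge3$, the assumptions on $\phi$, $\psi$ and $\chi$ give
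\begin{equation}\label{eq:conv}
f_\eps\big(\sigma(\eps u,\eps^Kv)\big)\to G_\theta(u,v)\qquad(u,v>0).
\end{equation}
Taking $(u,v)=(2,h_\theta(2))$, we see that $\limsup_{\eps\to0}\min_Sf_\eps\le0$.

Let $(t,w,y,z)$ be a minimizer of $f_\eps$ over $S$, and let $(u,\omega,\eta)=(t/\eps,w/\eps^2,y/\eps^K)$. We claim that $(u,\omega,\eta)$ stays bounded as $\eps\to0$. If $\mu=-\nu$, this holds because the quadratic part of $F$ is positive definite. Let $\mu=\nu$, so that we are in case (C) and $\bowtie$ is $\ge$. For some constants $c,C>0$ and all small $\eps$,
\begin{equation}\label{eq:coercive}
c(\omega^2+\eta^2)-C(1+u^2)+\eps^{-3}\|z\|^2\le f_\eps(t,w,y,z)\le1 .
\end{equation}
As $S$ is compact, $u=O(1/\eps)$. Hence $\omega,\eta=O(1/\eps)$ and $\|z\|^2=O(\eps)$, so $(w,y,z)\to0$. The assumption on the $t$-axis now gives $t\to0$. Therefore \eqref{eq:normal} applies, and $w\ge\phi(t,y)\ge t^2/2-C'y$ for a constant $C'$. For small $\eps$ this yields $u^2\le2\omega+\eta$, and the claim follows from \eqref{eq:coercive}.

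In all cases, the claim implies that the minimizer tends to the origin. By \eqref{eq:normal}, every accumulation point of $(u,\omega,\eta)$ lies in $S_0$, and it satisfies $F\le0$. By Lemma~\ref{lem:model}, $(u,\omega,\eta)$ converges to the unique zero of $F$, and $\min_Sf_\eps\to0$.

Since $\partial F/\partial\omega\ne0$ near that zero, the minimizer satisfies $w=\phi(t,y)$ for small $\eps$. Otherwise a small change of $w$ would stay in $S$ and decrease $f_\eps$. So the minimizer equals $\sigma(\eps u_\eps,\eps^Kv_\eps)$ with $(u_\eps,v_\eps)\to(2,h_\theta(2))$. It therefore lies in $\sigma(\Omega)\subseteq U$ for small $\eps$.

\emph{Step 3: contradiction.}
By Theorem~\ref{thm:sos}, $f_\eps-\min_Sf_\eps$ is a sum of squares from $W$ on $U$. Compose with $\sigma(\eps u,\eps^Kv)$, and apply Lemma~\ref{lem:limit} with \eqref{eq:conv} and the rescaled basis of Step~1. We conclude that $G_\theta$ is a sum of squares from the monomials with exponents in $\mathcal E$. This contradicts the choice of $\theta$. \qed

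\section{Feasible regions with an exact reformulation}\label{sec:main}

By Lemma~\ref{lem:basic}, to refute (R) we may pass to affine sections and to zero sets of nonnegative quadratic functions, and we may use any affine coordinates on them.

\subsection{Proof of Theorem~\ref{thm:converse}}

\begin{lemma}\label{lem:curved}
Let $S$ be a compact semialgebraic set that is not a finite union of polytopes. Then some affine section $S'$ of $S$, in suitable affine coordinates $(t,w,z)$, coincides near the origin with $\{w\bowtie\phi(t),\ z=\psi(t)\}$. Here $\phi(t)=t^2+O(t^3)$ and $\psi(t)=O(t^2)$ are Nash, and $z$ may be absent.
\end{lemma}

\begin{proof}
A semialgebraic set $T$ of dimension $d$ is the union of a set of smaller dimension and finitely many connected $d$-dimensional Nash manifolds that are open in $T$. Call these manifolds its \emph{sheets}. Call a sheet \emph{flat} if its affine hull has dimension $d$. On a sheet that is not flat, the second fundamental form is nonzero on a nonempty open subset. Near a point of that subset, in suitable affine coordinates, the sheet is the graph of a Nash map $\Phi(t_1,\dots,t_d)$ with
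\begin{equation}\label{eq:graph}
\Phi(0)=0,\qquad D\Phi(0)=0,\qquad \partial^2\Phi_1/\partial t_1^2(0)=2.
\end{equation}

Choose a finite union of polytopes $P\subseteq S$, possibly empty, for which $d=\dim(S\setminus P)$ is minimal. Then $d\ge1$, and the sheets of $S\setminus P$ are open in $S$. If one of them is not flat, use \eqref{eq:graph} and intersect with $t_2=\dots=t_d=0$. This proves the lemma with $\bowtie$ equal to $=$.

Assume that all these sheets are flat. For the affine hull $A$ of a sheet, let $S_A$ be the closure of the interior of $S\cap A$ in $A$. It contains the sheet. If every $S_A$ were a finite union of polytopes, adding them to $P$ would lower $d$. Fix $A$ for which $S_A$ is not such a union. The boundary $\partial S_A$ in $A$ has dimension $d-1$.

Suppose that all sheets of $\partial S_A$ are flat. Their affine hulls divide $A$ into finitely many open convex chambers. Each chamber meets $\partial S_A$ in a set of codimension at least two, whose complement in the chamber is connected and dense. This complement lies either inside or outside $S_A$. Hence $S_A$ is a union of closures of chambers. These are bounded, which contradicts the choice of $A$.

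So $\partial S_A$ has a sheet $\Gamma$ that is not flat. The set $T=(S\cap A)\setminus S_A$ has dimension less than $d$ and is disjoint from $\Gamma$. Thus $\Gamma\cap\overline T\subseteq\overline T\setminus T$ has dimension less than $d-1$. Choose a point of $\Gamma\setminus\overline T$ with nonzero second fundamental form. Near it, $S\cap A$ equals $S_A$, which is one closed side of the hypersurface $\Gamma$. Write $\Gamma$ as a graph in $A$ as in \eqref{eq:graph}, and intersect with $t_2=\dots=t_{d-1}=0$. This proves the lemma with $\bowtie$ equal to $\le$ or $\ge$.
\end{proof}

Lemma~\ref{lem:basic} (ii) gives (i)$\Rightarrow$(ii) in Theorem~\ref{thm:converse}, and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). Then $S$ is semialgebraic by Theorem~\ref{thm:sos}. If (i) fails, take $S'$ from Lemma~\ref{lem:curved}, and let $(y,y')$ be the coordinates on the square. For $r>0$, the section of $S'\times[0,1]^2$ by $t=ry'$ is affinely isomorphic to
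\[
\{(t,w,y,z):\ (t,w,z)\in S',\ 0\le t\le r,\ 0\le y\le1\}.
\]
Near the origin, this set has the form \eqref{eq:normal} with $D=\R^2_+$. If $\bowtie$ is $\ge$ and $r$ is small, it meets the $t$-axis only at the origin, because $\phi>0$ on $(0,r]$. So it has a curved corner, contrary to Theorem~\ref{thm:local}. \qed

\subsection{Proof of Theorem~\ref{thm:cuts}}

We may assume that $E$ is the unit ball. Put $H_k=\{a_k=0\}$. For each $k$, some point of $E$ violates only the $k$th linear constraint. The segment joining it to an interior point of $S$ meets $H_k$ at an interior point $x^k$ of $E$ with $a_l(x^k)>0$ for all $l\ne k$. In particular, the sets $P\cap H_k$ are the facets of $P$.

\medskip\noindent
\emph{`Only if' part.} Assume (R). We first show that for each $k$,
\begin{equation}\label{eq:dichotomy}
E\cap H_k\subseteq P\qquad\text{or}\qquad P\cap H_k\subseteq E.
\end{equation}
Suppose that both inclusions fail. By the first failure, the sphere $\partial E\cap H_k$ contains a point $b\notin P$. By the second, a segment from $x^k$ to a point of $(P\cap H_k)\setminus E$ meets this sphere at a point $c$ with $a_l(c)>0$ for all $l\ne k$. Since $n\ge3$, the sphere contains a circle through $b$ and $c$.

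On this circle, each $a_l$ with $l\ne k$ has finitely many zeros, all of order at most two. Let $\bar x$ be an endpoint of the maximal arc of the circle that contains $c$ and lies in $P$. Some $a_l$ changes sign at $\bar x$, so it has a simple zero there.

Let $A$ be a three-dimensional affine space that contains the circle and is not contained in $H_k$. On $A$, put $t=a_l$ and $y=a_k$, and let $w=0$ define the tangent plane of the sphere $A\cap\partial E$ at $\bar x$. These are affine coordinates, because $t$ is not constant on the tangent line $w=y=0$ of the circle. After rescaling $w$, the sphere is locally a graph $w=\phi(t,y)$ with $\phi(t,0)=t^2+O(t^3)$.

The set $S\cap\partial E\cap A$ satisfies (R), and it has the form \eqref{eq:normal} with $\bowtie$ equal to $=$ and $D\subseteq\R^2_+$. For small $t>0$, every $a_j$ with $j\ne k$ is at least a positive multiple of $t^2$ on the circle. It therefore stays positive on the graph for $0<y<t^3$. So the set has a curved corner, contrary to Theorem~\ref{thm:local}. This proves \eqref{eq:dichotomy}.

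If the first inclusion in \eqref{eq:dichotomy} holds for all $k$, we have \eqref{eq:round}. Otherwise some facet $P\cap H_k$ lies in $E$. Let $P\cap H_l$ be an adjacent facet. Their common face has dimension $n-2\ge1$, so it contains an interior point of $E$. The function $a_k$ changes sign on $H_l$ at that point. Hence $E\cap H_l\not\subseteq P$, and \eqref{eq:dichotomy} gives $P\cap H_l\subseteq E$. Since $P$ has a bounded facet, it contains no line. Its facets are therefore connected by adjacency, and $P$ is their convex hull. Thus $P\subseteq E$.

\medskip\noindent
\emph{`If' part.} If $P\subseteq E$, then $S$ is a polytope. Assume \eqref{eq:round}. For $l\ne k$, the convex cap $\{x\in E:a_l(x)<0\}$ misses $H_k$ and contains points near $x^l$, so $a_k>0$ on it. The caps are thus pairwise disjoint. Hence, for $\eps>0$, no two linear constraints are active at the same point of $S_\eps=\{x\in E:a_k(x)+\eps\ge0\ (1\le k\le m)\}$.

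Write $a_k(x)+\eps=a_{k,\eps}^T\hat x$, and let $\mathbb L=\{(\xi_0,\xi):\|\xi\|\le\xi_0\}$. Let $R_\eps$ be the set of $X\in\Sym^{n+1}_+$ with
\begin{equation}\label{eq:BY}
X_{00}=1,\qquad\sum_{i=1}^nX_{ii}\le1,\qquad Xa_{k,\eps}\in\mathbb L,\qquad a_{k,\eps}^TXa_{l,\eps}\ge0\qquad(1\le k,l\le m).
\end{equation}
Burer and Yang \cite{BY} proved that this relaxation is exact for every objective when no two linear constraints are active at the same feasible point. So $R_\eps=\co\{\hat x\hat x^T:x\in S_\eps\}$ for $\eps>0$. The zeroth column of any $X\in R_0$ lies in $\mathbb L$, and $(Xa_{k,0})_0\ge0$. It follows that $R_0\subseteq R_\eps$. Letting $\eps\to0$ and using compactness, we obtain $R_0\subseteq\co\{\hat x\hat x^T:x\in S\}$. The reverse inclusion is clear. Hence $\co\K(S)$ has an SDP representation. \qed

\begin{remark}\label{rem:sharp}
Both numerical thresholds are sharp. For $n=2$, the set $E\cap P$ is the union of a polygon and finitely many discs with at most one linear constraint each, so it always satisfies (R).

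The cylinder $\{x_1^2+x_2^2\le1,\ 0\le x_3\le1\}$ also satisfies (R), so one interval does not suffice in Theorem~\ref{thm:converse}. To see this, write \eqref{eq:BY} for the constraints $x_3\ge0$ and $1-x_3\ge0$, omitting the coordinate $x_3$ from the sum and from the norm. The resulting set is contained in the exact relaxation of $\{x_1^2+x_2^2+\eps x_3^2\le1+\eps,\ 0\le x_3\le1\}$ for every $\eps>0$. These sets decrease to the cylinder as $\eps\to0$.
\end{remark}

\begin{remark}
The `only if' part used (R) only for $S\cap\partial E$. On $\partial E$, any other ball constraint is equivalent to a linear one. Hence, for $n\ge3$, the intersection of three balls does not satisfy (R) if their boundaries have a common point with linearly independent normals. In particular, the exactness result for two balls in \cite{Burer24} has no extension to three.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:generic}}

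The implication (iii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii). Suppose that $q_1$ and $q_2$ are active at a common point of $S$. By (G1), there is a nearby point of $S$ at which only these two constraints are active. Take a real three-dimensional affine space $A$ that meets the manifold $\{q_1=q_2=0\}$ transversally near that point.

By (G2) and Bertini's theorem, we can choose $A$ so that the two quadrics meet transversally in its complex projective closure. Their intersection there is a smooth complete intersection curve of degree $4$. It is connected, hence irreducible. It lies in no plane, since at least one of the two quadrics cuts any given plane in a conic. Therefore the real arc $\gamma$ of this curve near the chosen point lies in no plane. At some point $\bar x$ of $\gamma$, its first three derivatives are linearly independent.

The two quadric surfaces in $A$ have different tangent planes at $\bar x$. So we may assume that the tangent plane of $\{q_1=0\}$ is not the osculating plane of $\gamma$. Choose affine coordinates $(t,w,y)$ on $A$, centered at $\bar x$, in which these planes are $w=0$ and $y=0$, respectively. The surface $\{q_1=0\}$ is locally a graph $w=\phi(t,y)$, and
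\[
\gamma(t)=\big(t,\ c_2t^2+O(t^3),\ c_3t^3+O(t^4)\big),\qquad c_2c_3\ne0.
\]
Near $\bar x$, the set $S\cap A\cap\{q_1=0\}$ is the part of this graph on one side of $\gamma$. Choose the sign of $y$ so that it is the upper side, and then the sign of $t$ so that $c_3<0$. After rescaling $w$ and $y$, we have a twisted edge. This contradicts Lemma~\ref{lem:basic} (iii) and Theorem~\ref{thm:local}.

(ii)$\Rightarrow$(iii). Let $I$ be the set of constraints that are active somewhere on $S$. For $k\in I$, the set $S\cap\{q_k=0\}$ is compact, and by (ii) it is open in the quadric $\{q_k=0\}$. By (G1) it is a smooth hypersurface. The only quadrics with such a compact component are boundaries of ellipsoids. So $q_k$ has a definite Hessian and $\{q_k=0\}\subseteq S$.

It follows that $S\cup\bigcup_{k\in I}\{q_k>0\}$ is open and closed, hence equal to $\R^n$. The constraints outside $I$ are therefore redundant. We delete them, which can only enlarge $\J_-$. Since $S$ is bounded, some $q_k$ with $k\in I$ is strictly convex.

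By the decomposition of Sturm and Zhang \cite{SZ}, each $X\in\Sym^{n+1}_+$ with $\ip{B_k}{X}=0$ is a sum of matrices $\xi\xi^T$ with $\xi^TB_k\xi=0$. Definiteness gives $\xi_0\ne0$ whenever $\xi\ne0$. So these matrices lie in $\K(S)\subseteq\J_-$, and \eqref{eq:AKK} holds. By \cite[Theorem 4.1]{AKK}, $\J_-$ is generated by its rank-one elements $\xi\xi^T$. The strictly convex constraint forces $\xi_0\ne0$ for each of them. Hence $\J_-=\co\K(S)$. \qed

\section{Concluding discussion}\label{sec:end}

The completely positive cone represents every finite union of polytopes, but it cannot represent a curved corner or a twisted edge. This bears on the closing discussion of \cite{AKK}. Take $\K=\{\xi\xi^T:\xi\in\R^4_+\}$ and the single constraint matrix $B=\operatorname{diag}(-1,1,1,1)$. By Theorem~\ref{thm:cuts}, the cone $\co\{X\in\K:\ip BX\le0\}$ is not representable. So auxiliary variables cannot repair the failure of the completely positive analogue of \cite[Theorem 4.1]{AKK}, even for one constraint.

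Our results concern formulations in which $Q$ enters linearly, either in the objective or, by Lemma~\ref{lem:basic} (i), through a representation of the cone $\K(S)^*$ of nonnegative quadratic functions. They do not exclude exactness for particular objectives, arbitrarily accurate approximations, or polynomial-time algorithms of other kinds. We have also not characterized the individual compact sets that satisfy (R) outside the classes of Theorems~\ref{thm:cuts} and~\ref{thm:generic}. It is natural to ask whether the necessary condition of Theorem~\ref{thm:sos} is sufficient for regions defined by linear and quadratic constraints.

\end{document}
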